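\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Shadowing and Hyperbolic Singularities of Analytic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
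\thanks{MSC: 37C50, 37C10, 37C29, 03C64. Keywords: flows, shadowing property, hyperbolic singularities, homoclinic loops, o-minimality.}

\begin{document}

\begin{abstract}
Arbieto, L\'opez, Rego and S\'anchez conjectured that a chain-recurrent set with an attached hyperbolic singularity never has the shadowing property, and proved this for singularities of index one. Murakami found a $C^\infty$ counterexample. We determine exactly for which linear parts the conjecture is true among real-analytic vector fields. It holds, in every dimension and for every index, if all stable eigenvalues or all unstable eigenvalues are real. Every other hyperbolic linear part occurs in an analytic counterexample. For strong shadowing in dimension four the answer is arithmetic: an analytic counterexample exists if and only if both pairs of eigenvalues are non-real and their frequencies have rational ratio.
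\end{abstract}

\maketitle

\section{Introduction}

A flow has the shadowing property if every approximate trajectory, made of orbit segments separated by small jumps, stays close to a true orbit after a change of time. Hyperbolic basic sets have this property, and it is one of the main links between hyperbolicity, stability and numerical experiments. A singularity accumulated by regular recurrent orbits is incompatible with hyperbolicity. It is natural to ask whether it is also incompatible with shadowing.

The first evidence came from Komuro's theorem on geometric Lorenz attractors \cite{K2}. X. Wen and L. Wen \cite{WW} extended it to all singular-hyperbolic chain-transitive sets containing a singularity. Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} then showed that no invariant splitting is needed: one attached hyperbolic singularity excludes shadowing, provided that its stable or unstable manifold is one-dimensional. They proposed that this restriction could be removed.

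\begin{conj*}[\cite{ALRS}, Conjecture 2]
No chain-recurrent set with an attached hyperbolic singularity has the shadowing property.
\end{conj*}

Murakami \cite{Mu} disproved the conjecture with a $C^\infty$ flow on $S^4$, whose singularity has eigenvalues $\pm\log 7\pm i\pi$. See \cite{JOR} for a recent account of the subject. His example leaves open which singularities do obstruct shadowing.

We solve this problem for real-analytic vector fields, a class that contains the polynomial equations from which the subject arose. The answer is not a condition on the index. A hyperbolic linear part obstructs shadowing exactly when there is no rotation on at least one of its two sides. Index one is the special case in which rotation is impossible for lack of room. The obstruction requires no non-resonance condition on the eigenvalues and no transversality condition on the invariant manifolds.

\section{Statement of the Results}

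Let $X$ be a $C^1$ vector field, with flow $X_t$, on a closed Riemannian manifold $M$ with distance $d$. When we call $X$ \emph{analytic}, we mean that both $M$ and $X$ are real-analytic.

A \emph{$\delta$-pseudo-orbit} is a sequence $(x_i,t_i)_{i\in\Z}$ with $t_i\ge1$ and $d(X_{t_i}(x_i),x_{i+1})\le\delta$. Finite and one-sided sequences can be completed by true orbits, so we do not treat them separately. Put $s_0=0$ and $s_{i+1}=s_i+t_i$. The \emph{trace} of the pseudo-orbit is the curve
$$c(t)=X_{t-s_i}(x_i),\qquad s_i\le t<s_{i+1}.$$

\begin{definition}
Let $\Lambda$ be a compact invariant set. We say that $X$ has the \emph{shadowing property} on $\Lambda$ if for each $\eps>0$ there is $\delta>0$ as follows. For the trace $c$ of any $\delta$-pseudo-orbit in $\Lambda$, there are $z\in\Lambda$ and an increasing homeomorphism $h$ of $\R$, with $h(0)=0$, such that
$$d(X_{h(t)}(z),c(t))\le\eps\qquad\text{for all }t.$$
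If all difference quotients of $h$ can be taken in $[1-\eps,1+\eps]$, we speak of the \emph{strong shadowing property}.
\end{definition}

This is the terminology of \cite{ALRS}. The two properties are also called oriented and standard shadowing. A point is \emph{chain-recurrent in $\Lambda$} if, for every $\delta>0$, it is the point $x_0$ of a periodic $\delta$-pseudo-orbit in $\Lambda$. The set $\Lambda$ is \emph{chain-recurrent} if all its points are chain-recurrent in $\Lambda$. A singularity $\sigma$ is \emph{attached} to $\Lambda$ if it is a limit of regular points of $\Lambda$. It is \emph{hyperbolic} if $DX(\sigma)$ has no eigenvalue on the imaginary axis. Its eigenvalues are then called \emph{stable} or \emph{unstable} according to the sign of their real part.

Our main result is the following.

\begin{mainthm}\label{A}
Let $\sigma$ be a hyperbolic singularity of an analytic vector field $X$. Suppose that all its stable eigenvalues are real, or that all its unstable eigenvalues are real. Then $X$ does not have the shadowing property on any chain-recurrent set to which $\sigma$ is attached.
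\end{mainthm}

The spectral hypothesis cannot be weakened at all.

\begin{mainthm}\label{B}
Let $A$ be a real hyperbolic $n\times n$ matrix with a non-real stable eigenvalue $\lambda$ and a non-real unstable eigenvalue $\mu$. There is an analytic vector field on a closed $n$-manifold having a singularity with linear part $A$ that is attached to a chain-recurrent set with the shadowing property. If $\im\lambda/\im\mu$ is rational, the set can be chosen with the strong shadowing property.
\end{mainthm}

Thus the conjecture holds for all analytic singularities with linear part $A$ if and only if the spectrum of $A$ is real on at least one side of the imaginary axis. The obstruction also has a global form.

\begin{mainclly}\label{Cor}
If an analytic vector field has the shadowing property on $M$, then every singularity as in Theorem \ref{A} is isolated among the chain-recurrent points of $M$. In particular, an analytic volume-preserving flow with such a singularity does not have the shadowing property.
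\end{mainclly}

The rationality condition in Theorem \ref{B} is not an artifact of the construction. In dimension four, the first dimension not covered by \cite{ALRS}, it is necessary.

\begin{mainthm}\label{D}
Let $A$ be a real hyperbolic $4\times4$ matrix. The following are equivalent.
\begin{enumerate}
\item Some analytic vector field has a singularity with linear part $A$ attached to a chain-recurrent set with the strong shadowing property.
\item The eigenvalues of $A$ are $-\beta\pm i\omega$ and $\alpha\pm i\nu$, where $\alpha,\beta,\omega,\nu>0$ and $\omega/\nu$ is rational.
\end{enumerate}
\end{mainthm}

These results rest on a criterion that needs no analyticity. A \emph{loop} of $\sigma$ is a regular orbit converging to $\sigma$ in both time directions. We write $\Gamma*\Gamma'$ for the closed path that runs through the loop $\Gamma$ and then through the loop $\Gamma'$. We write $\rho$ for the uniform distance up to reparametrization (see Section \ref{prel}).

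\begin{definition}
A family $\HH$ of loops of $\sigma$ is \emph{closed under concatenation} if for all $\Gamma,\Gamma'\in\HH$, possibly equal, there are $\Gamma_m\in\HH$ with $\rho(\Gamma_m,\Gamma*\Gamma')\to0$.
\end{definition}

\begin{mainthm}\label{E}
A hyperbolic singularity of a $C^1$ vector field is attached to some chain-recurrent set with the shadowing property if and only if it has a non-empty family of loops that is closed under concatenation.
\end{mainthm}

The ``only if'' part is essentially the argument of \cite{ALRS}. In index one it finishes the proof, because there are at most two loops. In higher index there may be infinitely many, and we replace their number by a dimension. We take the least dimension of a tame set containing all the points where the loops of $\HH$ meet the local stable manifold. A loop close to $\Gamma*\Gamma'$ still carries, at an exponentially small scale, the direction from which $\Gamma$ reaches $\sigma$. If the stable spectrum is real, this direction is recovered by a tame rescaling. All the points in question then lie in the frontier of a tame set of no greater dimension, which contradicts minimality.

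Here ``tame'' means definable in an o-minimal structure. Kaiser, Rolin and Speissegger \cite{KRS} proved that the transition map at a non-resonant planar saddle is tame. We do not need such a statement. We only use the limit of the rescaled transition, which is given by a finite-order normal form along the unstable manifold.

The examples build on known effects of rotation. Pilyugin and Tikhomirov \cite{PT} used it to obtain shadowing along a non-transverse heteroclinic orbit. Our example with rational frequency ratio is an explicit analytic relative of Devaney's horseshoe near a Hamiltonian saddle-focus \cite{De} and of Murakami's set \cite{Mu}. For irrational ratio we create secondary loops by small perturbations, a phenomenon studied by Glendinning \cite{Gl}, and we arrange for infinitely many of them to coexist.

Section \ref{prel} collects the tools. Theorem \ref{E} is proved in Section \ref{secE}, Theorem \ref{A} and Corollary \ref{Cor} in Section \ref{secA}, and Theorem \ref{B} in Section \ref{secB}. That section also shows that Theorem \ref{A} fails for $C^\infty$ vector fields. Theorem \ref{D} is proved in Section \ref{secD}.

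\section{Preliminaries}\label{prel}

\textit{Curves and words.}
Fix a hyperbolic singularity $\sigma$. Choose $r_0>0$ so that the closed ball of radius $3r_0$ about $\sigma$ contains no full regular orbit, and every half-orbit contained in it converges to $\sigma$. We write $O^+(x)$ and $O^-(x)$ for the half-orbits of $x$.

For maps $c,c':\R\to M$ put
$$\rho(c,c')=\inf_h\ \sup_{t\in\R}\ d\big(c(t),c'(h(t))\big),$$
where $h$ runs over the increasing homeomorphisms of $\R$. This is a pseudometric. We regard an orbit as the curve $t\mapsto X_t(x)$. Shadowing on $\Lambda$ then means that traces of sufficiently fine pseudo-orbits in $\Lambda$ are $\rho$-close to orbits in $\Lambda$.

A \emph{path} of the loop through $x$ is a map on a compact interval $[a,b]$ that equals $\sigma$ at the endpoints and $X_{h(t)}(x)$ in between, where $h:(a,b)\to\R$ is an increasing homeomorphism. A \emph{word} is a sequence of loops $(\Gamma_j)_{j\in I}$, where $I$ is an interval of $\Z$, possibly empty or infinite. We identify it with a curve that is a path of $\Gamma_j$ on $[j,j+1]$ for $j\in I$, and equals $\sigma$ elsewhere. Thus $\Gamma*\Gamma'$ is a word with two letters.

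The distance $\rho$ does not depend on the choice of paths, and it does not change when pauses are inserted in a continuous curve. In particular, a loop is at distance zero from the corresponding one-letter word. Also, the distance between non-empty finite words can be computed with homeomorphisms between their compact parameter intervals.

\begin{lemma}\label{limit}
Suppose that $\Gamma_m$ are loops with $\rho(\Gamma_m,\Gamma*\Gamma')\to0$. Let $q\in\Gamma$ and $p\in\Gamma'$, and let $U$ be an open set containing $O^+(q)\cup\{\sigma\}\cup O^-(p)$. For large $m$ there are $q_m\in\Gamma_m$ and $p_m=X_{T_m}(q_m)$ such that $T_m\to\infty$, $X_{[0,T_m]}(q_m)\subset U$, and
$$\sup_{t\le0}d(X_t(q_m),X_t(q))\to0,\qquad \sup_{t\ge0}d(X_t(p_m),X_t(p))\to0.$$
These points can be taken on prescribed cross-sections through $q$ and $p$.
\end{lemma}

\begin{proof}
Choose reparametrizations along which $\Gamma_m$ converges uniformly to $\Gamma*\Gamma'$. Let $q_m$ be the point matched with $q$ in the first letter, and $p_m$ the point matched with $p$ in the second. The segment between them lies in $U$ for large $m$. It comes arbitrarily close to $\sigma$, so $T_m\to\infty$.

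There are increasing homeomorphisms $h_m$ of $[0,\infty)$ with $d(X_{h_m(t)}(p_m),X_t(p))\to0$ uniformly. They converge to the identity on compact sets. Otherwise, along a subsequence, $h_m(t_m)=t_m+\eta$ with $t_m$ bounded and $\eta\ne0$ fixed, and $p$ would be periodic. Since $X_t(p)\to\sigma$, the assertion about $p_m$ follows. The one about $q_m$ is symmetric. Finally, sliding the points by times tending to zero puts them on the cross-sections.
\end{proof}

The lower bound $t_i\ge1$ may be replaced by any positive constant without changing either shadowing property \cite{K1}. It follows that chain recurrence and both shadowing properties on $\Lambda$ are preserved when $X$ is multiplied by a function that is positive on $\Lambda$. For strong shadowing one uses that this function is uniformly continuous.

\medskip
\textit{Definable sets.}
By \emph{definable} we mean definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal by a theorem of van den Dries and Miller \cite{DM}. The class of definable subsets of Euclidean spaces is closed under finite Boolean operations, products, projections and closure. It contains the semialgebraic sets and the graph of $\exp:\R\to\R$. It also contains the graph of $f|_Q$ whenever $Q$ is compact and semialgebraic and $f$ is analytic near $Q$. A map is definable if its graph is.

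Each non-empty definable set $S$ has a dimension, which is a non-negative integer. It has the following properties \cite[Chapter 4]{vdD}, where $\dim\emptyset=-\infty$.
\begin{enumerate}
\item[(D1)] If $f$ is definable, then $\dim f(S)\le\dim S$, with equality if $f$ is injective.
\item[(D2)] If $J$ is a non-degenerate interval, then $\dim(S\times J)=\dim S+1$.
\item[(D3)] $\dim(\overline S\setminus S)<\dim S$.
\end{enumerate}

\section{Proof of Theorem \ref{E}}\label{secE}

We begin with necessity. The following lemma is a variant of Lemmas 4.1 and 4.2 of \cite{ALRS}.

\begin{lemma}\label{necessity}
Suppose that $X$ has the shadowing property on $\Lambda$, and that $\sigma$ is a limit of regular points that are chain-recurrent in $\Lambda$. Then the loops of $\sigma$ contained in $\Lambda$ form a non-empty family that is closed under concatenation.
\end{lemma}

\begin{proof}
Let $\delta$ correspond to $\eps=r_0$. Take a regular point $x$, chain-recurrent in $\Lambda$, with $d(x,\sigma)<\delta/2$. A periodic $\delta'$-pseudo-orbit through $x$ follows the orbit of $x$ on any given compact time interval if $\delta'$ is small. So there is one in $\Lambda$, with $\delta'<\delta/2$, whose trace reaches distance greater than $2r_0$ from $\sigma$. Keep one period of it, and put $x_i=\sigma$ before and after this period. An orbit that $r_0$-shadows the result is regular, and stays within $r_0$ of $\sigma$ for large $|t|$. Hence $\Lambda$ contains a loop.

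Let $\Gamma,\Gamma'\subset\Lambda$ be loops. Follow $\Gamma$ until it is very close to $\sigma$, then jump to a very early point of $\Gamma'$. This gives arbitrarily fine pseudo-orbits whose traces converge to $\Gamma*\Gamma'$. For the same reason as above, their shadows are loops in $\Lambda$.
\end{proof}

For sufficiency we first approximate pseudo-orbits by words, and then words by orbits.

\begin{lemma}\label{network}
Let $\FF$ be a finite family of loops, and let $N$ be the union of $\sigma$ and these loops. For every $\eps>0$ there is $\eta>0$ with the following property. If the trace of an $\eta$-pseudo-orbit stays within $\eta$ of $N$, then it is at $\rho$-distance less than $\eps$ from a word with letters in $\FF$.
\end{lemma}

\begin{proof}
After subdividing we have $t_i\le2$. Replacing each $x_i$ by a nearest point of $N$ changes the trace and the jumps by amounts that tend to zero with $\eta$. So we may assume that the pseudo-orbit lies in $N$, which is a bouquet of circles.

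Parametrize each loop by its time $\theta$, and choose $R$ so that all points with $|\theta|\ge R$ are $\eps/4$-close to $\sigma$. If $\eta$ is small, a jump that starts or ends at a point with $|\theta|\le R+3$ stays on the same loop and changes $\theta$ as little as we please. Jumps are at least one unit of time apart. Hence each visit to an arc $\{|\theta|\le R\}$ belongs to a time interval during which the trace follows the arc $\{|\theta|\le R+1\}$ from end to end, with error less than $\eps/4$. Distinct traversals give disjoint intervals, and outside these intervals the trace is $\eps/4$-close to $\sigma$. The loops traversed, in order, form the required word.
\end{proof}

\begin{lemma}\label{words}
Let $\FF$ be non-empty and closed under concatenation, and let $\Lambda$ be the closure of the union of its loops. Suppose that $\sigma$ is the only singularity in $\Lambda$. Then every word with letters in $\FF$ is a $\rho$-limit of orbits in $\Lambda$.
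\end{lemma}

\begin{proof}
The empty word is the orbit $\sigma$. By induction on the length, every other finite word is a limit of loops in $\FF$.

Let $w=(\Gamma_j)_{j\in I}$ be infinite and let $0<\eps<r_0$. Exhaust $J=\bigcup_{j\in I}[j,j+1]$ by increasing intervals $J_m$ of length $m$ with integer endpoints. Exhaust the interior $J^\circ$ by increasing compact intervals $K_m\subset J_m^\circ$. We construct curves $c_m$ that agree with $w$ outside $J_m$ and are paths of loops in $\FF$ on $J_m$. Start with $c_1=w$. On $J_{m+1}$ the curve $c_m$ is a concatenation of two loops in $\FF$. So $c_{m+1}$ can be chosen with $\sup d(c_m,c_{m+1})<\eps_m$, for any $\eps_m>0$. We choose these numbers successively so that
$$\sum_{l\ge1}\eps_l<\eps,\qquad \sum_{l\ge m}\eps_l<d(\sigma,c_m(K_m))\quad\text{for all }m.$$

The uniform limit $c$ lies in $\Lambda$, is $\eps$-close to $w$, and avoids all singularities on $J^\circ$. In a flow box, $c_m$ has constant transverse coordinates and increasing time coordinate. Passing to the limit gives $c(t)=X_{h(t)}(z)$ on $J^\circ$, with $z\in\Lambda$ regular and $h$ continuous and non-decreasing.

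If $h$ had a finite limit at an end of $J^\circ$, then $c$ would converge there to a regular point. But at a finite end $c$ converges to $\sigma$. At an infinite end it does not converge, since $\eps<r_0$ and each letter leaves the ball of radius $3r_0$. Thus $h$ maps onto $\R$, and $c$ is at $\rho$-distance zero from the orbit of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Necessity is Lemma \ref{necessity}. Conversely, let $\HH$ be non-empty and closed under concatenation. We choose finite families $\FF_1\subset\FF_2\subset\cdots\subset\HH$, starting with a single loop. Let $N_k$ be the union of $\sigma$ and the loops in $\FF_k$. Let $\eta_k$ be given by Lemma \ref{network} for $\FF_k$ and $\eps=1/k$. We may assume that $\eta_{k}\le\eta_{k-1}/2$, and that $\sigma$ is the only singularity within $\eta_1$ of $N_1$. To form $\FF_{k+1}$, add for each ordered pair $\Gamma,\Gamma'\in\FF_k$ a loop of $\HH$ at distance less than $\eta_k/2$ from $\Gamma*\Gamma'$.

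The family $\FF=\bigcup\FF_k$ is closed under concatenation, and $\Lambda=\overline{\bigcup N_k}$ lies within $\eta_k$ of $N_k$ for every $k$. By Lemmas \ref{network} and \ref{words}, every $\eta_k$-pseudo-orbit in $\Lambda$ is $2/k$-shadowed by an orbit in $\Lambda$. Since loops of $\sigma$ are dense in $\Lambda$, this set is chain-recurrent and $\sigma$ is attached to it.
\end{proof}

\section{Proof of Theorem \ref{A} and Corollary \ref{Cor}}\label{secA}

In this section $X$ is analytic and $\sigma$ is a hyperbolic saddle. Sinks and sources have no loops, so Lemma \ref{necessity} already deals with them. The first two lemmas make no assumption on the spectrum. They show how to read the point where an orbit approaches $\sigma$ from the point where it leaves.

The local stable and unstable manifolds are analytic \cite[\S7]{IY}. Choose analytic coordinates $z=(x,y)\in\R^s\times\R^u$ centered at $\sigma$ in which they are $\{y=0\}$ and $\{x=0\}$, respectively. Let $\kappa_s,\kappa_u>0$ be smaller than the absolute values of the real parts of all stable, respectively unstable, eigenvalues. For suitable Euclidean norms and small $r$, orbits in the box $U=\{|x|\le r,\ |y|\le r\}$ satisfy
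\begin{equation}\label{rates}
\frac{d}{dt}|x|\le-\kappa_s|x|,\qquad \frac{d}{dt}|y|\ge\kappa_u|y|.
\end{equation}
The same holds, in real time, for the holomorphic extension of $X$ to the complex box. We shall decrease $r$ when necessary. Put $W=\{(x,0):|x|<r\}$, and write $Xf$ for the derivative of a function $f$ along $X$.

\begin{lemma}\label{normal}
Let $K\ge2$. There are an analytic map $\varphi$ from a neighborhood of $\sigma$ to some $\R^N$ and a real $N\times N$ matrix $L$ such that:
\begin{enumerate}
\item every eigenvalue of $L$ is a stable eigenvalue of $\sigma$;
\item $X\varphi=L\varphi+R$, where $R=O(|x|^K)$;
\item $\varphi$ vanishes on $\{x=0\}$, and $D\varphi(0)$ is injective on $\R^s\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of real-analytic germs at $0$, let $\mathfrak m$ be its maximal ideal, and let $\mathcal I=(x_1,\dots,x_s)$. The derivation $X$ preserves $\mathfrak m$ and $\mathcal I$. Let $J\ge K+2$ be an integer to be chosen below. Then $X$ acts on the finite-dimensional space
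$$Q=\mathcal O/(\mathcal I^K+\mathfrak m^J).$$
Let $V\subset Q$ be the real generalized eigenspace associated with the set of stable eigenvalues of $\sigma$. Choose germs $\varphi^0=(\varphi^0_1,\dots,\varphi^0_N)$ representing a basis of $V$. Then
$$X\varphi^0=L\varphi^0+R_1+R_2,$$
where $L$ satisfies (1), and the components of $R_1$ and $R_2$ lie in $\mathcal I^K$ and $\mathfrak m^J$, respectively. The surjection $Q\to\mathcal O/\mathfrak m^2$ commutes with $X$. It therefore maps $V$ onto the corresponding generalized eigenspace, which is spanned by $x_1,\dots,x_s$. So $D\varphi^0(0)$ is injective on $\R^s\times\{0\}$.

We remove $R_2$ by integrating along the unstable manifold. Let $\Pi f$ be the Taylor polynomial of $f$ in $x$ at $x=0$, of degree less than $K$. Its coefficients are functions of $y$. Since $X$ preserves the functions vanishing to order $K$ on $\{x=0\}$, we have $\Pi X\Pi=\Pi X$. Define
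$$\psi=\int_0^\infty e^{tL}\,\Pi(R_2\circ X_{-t})\,dt.$$

For small complex $y$, \eqref{rates} gives $|X_{-t}(0,y)|\le e^{-\kappa_ut}|y|$. By the variational equations, the derivatives of $X_{-t}$ of order less than $K$ at $(0,y)$ grow at most exponentially in $t$. By the chain rule, the coefficients of $\Pi(R_2\circ X_{-t})$ are thus bounded by
$$C\,e^{ct}\big(e^{-\kappa_ut}|y|\big)^{J-K},$$
where $c$ depends on $X$ and $K$ but not on $J$. Choose $J$ with $(J-K)\kappa_u>c$. Since $e^{tL}$ is bounded for $t\ge0$, the integral converges uniformly on a complex neighborhood of $0$. Hence $\psi$ is analytic and $\psi=O(|y|^2)$.

Now $X(R_2\circ X_{-t})=-\partial_t(R_2\circ X_{-t})$. Integration by parts gives
$$\Pi X\psi=-\int_0^\infty e^{tL}\,\partial_t\Pi(R_2\circ X_{-t})\,dt=\Pi R_2+L\psi.$$
So $\varphi=\varphi^0-\psi$ satisfies $\Pi(X\varphi-L\varphi)=0$, which is (2). Also $D\varphi(0)=D\varphi^0(0)$. Finally, if $z\in\{x=0\}$, then (2) gives $\varphi(z)=e^{tL}\varphi(X_{-t}(z))$, which tends to $0$ as $t\to\infty$.
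\end{proof}

Fix $K\ge2$ such that $K\kappa_s>|\re\lambda|$ for every stable eigenvalue $\lambda$. Take $\varphi$, $L$ and $R$ from Lemma \ref{normal}, and decrease $r$ so that $\varphi$ is analytic near $U$.

\begin{lemma}\label{memory}
If $r$ is small, there is a map $\Phi$, analytic near $\overline W$ in $\{y=0\}$ and injective on $W$, with $\Phi(0)=0$ and the following property. If $q_m\to q\in W$, $T_m\to\infty$ and $X_{[0,T_m]}(q_m)\subset U$, then
$$e^{-T_mL}\varphi(X_{T_m}(q_m))\longrightarrow\Phi(q).$$
\end{lemma}

\begin{proof}
If $X_{[0,T]}(z)\subset U$, variation of constants gives
\begin{equation}\label{voc}
e^{-TL}\varphi(X_T(z))=\varphi(z)+\int_0^Te^{-tL}R(X_t(z))\,dt.
\end{equation}
By \eqref{rates} and the choice of $K$, the integrand is bounded by $C|x|^Ke^{-\gamma t}$ for some $\gamma>0$, where $z=(x,y)$. For $q\in\{y=0\}$ put
$$\Phi(q)=\varphi(q)+\int_0^\infty e^{-tL}R(X_t(q))\,dt.$$
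The bound also holds for complex $q$, so $\Phi$ is analytic. Since $\Phi-\varphi=O(|x|^K)$, the derivative $D\Phi(0)$ is injective, and $\Phi$ is injective near $0$. The convergence follows from \eqref{voc} by dominated convergence.
\end{proof}

We come to the central step.

\begin{proposition}\label{drop}
If the stable eigenvalues of $\sigma$ are real, then no non-empty family of loops of $\sigma$ is closed under concatenation.
\end{proposition}

\begin{proof}
Suppose that $\HH$ is such a family. Let $E\ne\emptyset$ be the set of points of $W$ that lie on loops in $\HH$. Among the definable sets $Y$ with $E\subset Y\subset W$, choose one of least dimension $k$.

Fix $\Gamma'\in\HH$. Take a point $p\in\Gamma'\cap\{x=0\}$ in the interior of $U$, and a time $\tau>0$ with $X_\tau(p)\in W$. Let $\Sigma\subset U$ be a small closed disc centered at $p$ in an affine hyperplane transverse to $X$. For small $\eps>0$, the map $(z,t)\mapsto X_{\tau+t}(z)$ from $\Sigma\times[0,\eps]$ to $U$ is injective. It is definable because the flow is analytic. Consider the definable set
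$$Z=\{z\in\Sigma:\ X_{\tau+t}(z)\in Y\text{ for all }t\in[0,\eps]\}.$$
By (D1) and (D2), $\dim Z\le k-1$.

The eigenvalues of $L$ are real. Hence the entries of $e^{-TL}$ are linear combinations of functions $T^je^{-\lambda T}$ with $\lambda$ real, and they are definable on all of $\R$. This is the only use of the hypothesis. It follows that
$$S=\big\{\big(e^{-TL}\varphi(z),\,1/T\big):\ z\in Z,\ T\ge1\big\}\subset\R^N\times(0,1]$$
is definable, and $\dim S\le k$. Put
$$Y'=\{q\in W:\ (\Phi(q),0)\in\overline S\}.$$
This set is definable, and $q\mapsto(\Phi(q),0)$ maps it injectively into $\overline S\setminus S$. By (D1) and (D3), $\dim Y'<k$. We reach a contradiction by showing that $E\subset Y'$.

Let $q\in E$ lie on $\Gamma\in\HH$. Take $\Gamma_m\in\HH$ converging to $\Gamma*\Gamma'$. Lemma \ref{limit}, applied to the interior of $U$, gives points $q_m\to q$ and $p_m=X_{T_m}(q_m)\in\Sigma$ on $\Gamma_m$. For large $m$, the points $X_t(p_m)$ with $t\ge\tau$ all lie in the interior of $U$. By \eqref{rates} they lie in $W$, hence in $E\subset Y$. Therefore $p_m\in Z$. By Lemma \ref{memory},
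$$S\ni\big(e^{-T_mL}\varphi(p_m),\,1/T_m\big)\longrightarrow(\Phi(q),0).$$
Thus $q\in Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{Cor}]
If either statement fails, Lemma \ref{necessity} gives a non-empty family of loops that is closed under concatenation. For the corollary we apply it with $\Lambda=M$. The same family is closed under concatenation for $-X$. This contradicts Proposition \ref{drop}, applied to $X$ or to $-X$. The last assertion of the corollary follows because every point of a volume-preserving flow on $M$ is chain-recurrent.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

Write $\lambda=-\beta+i\omega$ and $\mu=\alpha+i\nu$. Passing to conjugates, we may assume $\alpha,\beta,\omega,\nu>0$. There is an invariant subspace $V\cong\C\times\C$ of $\R^n$ on which $A(x,y)=(\lambda x,\mu y)$. In $V$ we use two cross-sections:
\begin{itemize}
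\item the exit section $\Sigma^u=\{(x,e^{ib})\}$ near $p=(0,1)$, with coordinates $(x,b)$;
\item the entry section $\Sigma^s=\{(e^{ia},y)\}$ near $q=(1,0)$, with coordinates $(a,y)$.
\end{itemize}
The linear flow carries $(a,y)\in\Sigma^s$ to $(x,b)\in\Sigma^u$ in time $T$ exactly when
\begin{equation}\label{passage}
y=e^{ib-\mu T},\qquad x=e^{ia+\lambda T}.
\end{equation}
We call this orbit segment the \emph{passage} $(a,b,T)$. As $T\to\infty$ it converges to the \emph{broken passage} $(a,b,\infty)$, which goes from $(e^{ia},0)$ to the origin and then to $(0,e^{ib})$.

We close up the linear flow by a map from $\Sigma^u$ to $\Sigma^s$. The next lemma says that this map can be chosen freely.

\begin{lemma}\label{realize}
Let $P:(\Sigma^u,p)\to(\Sigma^s,q)$ be a germ of analytic diffeomorphism. There is an analytic vector field on a closed $n$-manifold, with a singularity $\sigma$ of linear part $A$ and a loop $\Gamma_0$, having the following property. Near $\Gamma_0\cup\{\sigma\}$ it has a locally invariant four-manifold on which, up to a positive factor, it is the linear field on $V$ with $\Sigma^u$ glued to $\Sigma^s$ by $P$.
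\end{lemma}

\begin{proof}
Using a linear complement of $V$, extend the sections to hypersurfaces of $\R^n$, and extend $P$ as $P\times\mathrm{id}$. Take a thin open neighborhood of the arc $O^-(p)\cup\{0\}\cup O^+(q)$ whose two ends are flow boxes around the sections. Identify these boxes by $e^{tA}z\sim e^{tA}P(z)$. The result is an open analytic manifold $M_0$, on which $A$ induces an analytic vector field $Y$ with a loop $\Gamma_0$.

By Grauert's theorem \cite{Gr}, $M_0$ embeds as a closed analytic submanifold of a Euclidean space. Put $\sigma$ at the origin. For a suitable large $R$, the function $f(z)=1-|z|^2/R^2$ on $M_0$ is positive on $\Gamma_0\cup\{\sigma\}$ and has $0$ as a regular value. Then
$$M=\{(z,t)\in M_0\times\R:\ t^2=f(z)\}$$
is a closed analytic manifold, and $X=(tY,\frac12Yf)$ is tangent to it. On $\{t>0\}$, the projection to $M_0$ conjugates $X$ to $\sqrt f\,Y$. Since $f(\sigma)=1$, the linear part at $(\sigma,1)$ is $A$.
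\end{proof}

\medskip
\textit{Irrational frequency ratio.}
Identify both sections with open subsets of $\R^3$. Let $D$ be the open ball of radius $1/2$ in $\Sigma^u$, and let $\|\cdot\|$ be the supremum norm on the complex unit polydisc. We only consider real-analytic maps $P$ that are close in this norm to the linear isometry
$$P_1(x,b)=(\re x,\ b+i\im x).$$
They are then diffeomorphisms from $D$ into the unit ball.

A \emph{loop of $P$} is a sequence $w=(z_1,\dots,z_k)$ in $D$ such that $z_1\in\{x=0\}$, $P(z_k)\in\{y=0\}$, and $P(z_j)$ is joined to $z_{j+1}$ by an unbroken passage for $j<k$. Distinct loops have no point in common. Composing $P$ and the passages along $w$ gives a germ of analytic diffeomorphism $P_w$ that sends $z_1$ to $P(z_k)$. We call $w$ \emph{non-degenerate} if $DP_w(z_1)$ does not map the line $\{x=0\}$ to the line $\{y=0\}$. For example, $(0)$ is a non-degenerate loop of $P_1$.

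\begin{lemma}\label{step}
Suppose that $\omega/\nu$ is irrational. Let $P$ be polynomial, let $\FF$ be a finite family of non-degenerate loops of $P$, and let $w,w'\in\FF$. There are polynomial maps $P'$ arbitrarily close to $P$ that keep all members of $\FF$ as non-degenerate loops, and that have a non-degenerate loop arbitrarily close to the juxtaposed sequence $ww'$.
\end{lemma}

\begin{proof}
Let $S$ be the finite set of points of the loops in $\FF$, and let $z_*$ be the last point of $w$. Put
$$g(z)=\prod_{z'\in S\setminus\{z_*\}}\frac{|z-z'|^2}{|z_*-z'|^2},\qquad
P^\theta(z)=P(z)+g(z)\,(\mathcal R_\theta-\mathrm{id})\,DP(z_*)(z-z_*),$$
where $\mathcal R_\theta(a,y)=(a,e^{i\theta}y)$. Then $P^\theta=P$ on $S$ and $DP^\theta=DP$ on $S\setminus\{z_*\}$, while $DP^\theta(z_*)=\mathcal R_\theta DP(z_*)$. Since $\mathcal R_\theta$ fixes the line $\{y=0\}$ pointwise, all loops in $\FF$ persist and remain non-degenerate.

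Parametrize the lines $\{x=0\}$ and $\{y=0\}$ by translation. The image of the first under $P^\theta_w$ and the preimage of the second under $P^\theta_{w'}$ are then curves of the form
$$v\mapsto\big(a(v,\theta),\,vG(v,\theta)\big)\in\Sigma^s,\qquad v'\mapsto\big(v'H(v',\theta),\,b(v',\theta)\big)\in\Sigma^u.$$
Here $a(0,\theta)=a_0$ and $b(0,\theta)=b_0$ are constant, $G(0,\theta)=e^{i\theta}G_0$ and $H(0,\theta)=H_0$, with $G_0,H_0\ne0$. This remains true when $w=w'$, again because $\mathcal R_\theta$ fixes $\{y=0\}$. By \eqref{passage}, we obtain a loop of $P^\theta$ near $ww'$ from any solution of
$$vG(v,\theta)=e^{ib(v',\theta)-\mu T},\qquad v'H(v',\theta)=e^{ia(v,\theta)+\lambda T}$$
with $v,v',\theta$ small and $T$ large.

Since $\omega/\nu$ is irrational, there are $T_m\to\infty$ such that
$$e^{i(b_0-\nu T_m)}\to G_0/|G_0|,\qquad e^{i(a_0+\omega T_m)}\to H_0/|H_0|.$$
Substitute $T=T_m+t$, $v=re^{-\alpha T}$ and $v'=r'e^{-\beta T}$, and cancel the real exponentials. As $m\to\infty$, the equations in $(r,r',t,\theta)$ converge locally in $C^1$ to a system equivalent to
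$$r|G_0|e^{i\theta}=e^{-i\nu t},\qquad r'|H_0|=e^{i\omega t}.$$
These four real equations have the solution $(1/|G_0|,1/|H_0|,0,0)$, at which their Jacobian is invertible. So the original equations have solutions for large $m$, with $\theta,v,v'\to0$ and $v\neq 0$.

For large $m$ the new loop does not belong to $\FF$. If it is degenerate, use the same interpolation to change the derivative slightly at its last point, keeping all values and all other derivatives at the points of the loops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for irrational $\omega/\nu$]
Start with $P_1$ and $\FF_1=\{(0)\}$. At stage $k$, apply Lemma \ref{step} in turn to every ordered pair in $\FF_k$, with accuracy $1/k$, each time keeping all the loops found so far. This gives $P_{k+1}$ and $\FF_{k+1}$. Choose the perturbations summable, with small sum. The limit $P$ is analytic and agrees with $P_k$ at the points of $\FF_k$. So every member of $\bigcup\FF_k$ is a loop of $P$.

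Apply Lemma \ref{realize} to $P$. The members of $\bigcup\FF_k$ whose points lie in a sufficiently small open ball about $0$ give loops of $\sigma$. They form a non-empty family that is closed under concatenation. Theorem \ref{E} completes the proof.
\end{proof}

\medskip
\textit{Rational frequency ratio.}
In this case the example is explicit.

\begin{proof}[Proof of Theorem \ref{B} for rational $\omega/\nu$]
Choose $\tau>0$ with $\omega\tau,\nu\tau\in2\pi\Z$. Use the coordinates $(\xi,b)$ on $\Sigma^u$ and $(a,\zeta)$ on $\Sigma^s$, where
$$\xi=xe^{-i\omega b/\nu},\qquad\zeta=ye^{-i\nu a/\omega}.$$
Define $P$ by $a=\re\xi$ and $\zeta=b+i\im\xi$. By Lemma \ref{realize} and the remark on time changes in Section \ref{prel}, it suffices to find the required set arbitrarily near $\Gamma_0\cup\{\sigma\}$ for the glued linear flow. We denote the glued section by $\Sigma$.

If $T=N\tau+b/\nu-a/\omega$ with $N\in\Z$, then \eqref{passage} becomes $\xi=e^{-\beta T}$, $\zeta=e^{-\alpha T}$. So passages $(a_j,b_j,T_j)$, $j\in\Z$, fit together whenever
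\begin{equation}\label{code}
a_{j+1}=e^{-\beta T_j},\qquad b_{j-1}=e^{-\alpha T_j},\qquad T_j=N_j\tau+\frac{b_j}{\nu}-\frac{a_j}{\omega}.
\end{equation}
Let $\mathbf N=(N_j)$ be any sequence in $\{N_*,N_*+1,\dots,\infty\}$, with the convention $e^{-\infty}=0$. For large $N_*$, the right-hand sides of the first two equations define a $1/2$-contraction $F_{\mathbf N}$ of $[0,1]^\Z\times[0,1]^\Z$ in the supremum norm. Its fixed point depends continuously on $\mathbf N$ in the product topologies. It is uniformly small when $N_*$ is large.

Let $\Lambda$ be the union of all passages, broken or not, of all these solutions. It is compact and invariant. Replacing $N_j$ by $\infty$ for large $|j|$ shows that loops of $\sigma$ are dense in $\Lambda$. So $\Lambda$ is chain-recurrent and $\sigma$ is attached to it.

We now prove strong shadowing. Let $c$ be the trace of a $\delta$-pseudo-orbit in $\Lambda$. Below, $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in $c$ and $j$. There is $R=R(\delta)\to\infty$ such that, on each time interval of length $3R$, the curve $c$ is $o(1)$-close to an orbit in $\Lambda$ with the same time parameter. These orbits cross $\Sigma$ transversally, at times that are uniformly separated. We can therefore mark one time $\theta_j$ for each approximate crossing of $c$, where $j$ ranges over an interval of $\Z$. The point $c(\theta_j)$ is $o(1)$-close to a point of $\Lambda\cap\Sigma$, whose coordinates we write as $(\xi,b)=(\tilde a_{j+1},\tilde b_j)$.

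If $t$ is at distance at least $R'\le R$ from all marks, then
\begin{equation}\label{middle}
d(c(t),\sigma)\le Ce^{-\min(\alpha,\beta)R'}+o(1).
\end{equation}
In particular, if there are no marks, $\sigma$ shadows $c$. Otherwise put $\tilde T_j=\theta_j-\theta_{j-1}$, or $\tilde T_j=\infty$ if either mark is missing. Set the undefined $\tilde a_j,\tilde b_j$ equal to zero, and choose $N_j$ as follows.
\begin{itemize}
\item If $\tilde T_j\le R$, this piece of $c$ is $o(1)$-close to a passage in $\Lambda$. Let $N_j$ be the integer of that passage.
\item If $\tilde T_j>R$, let $N_j$ be an integer nearest to $\tilde T_j/\tau$, or $\infty$ if $\tilde T_j=\infty$. In this case $\tilde a_{j+1}$ and $\tilde b_{j-1}$ are $o(1)$, since the approximating passages at the ends of the piece last at least $R-1$.
\end{itemize}

In both cases $(\tilde a,\tilde b)$ satisfies the first two equations of \eqref{code} up to $o(1)$. Hence it is $o(1)$-close to the fixed point $(a,b)$ of $F_{\mathbf N}$. The numbers $N_j$ between consecutive marks are finite. So the fixed point gives a single orbit in $\Lambda$ whose crossings are $o(1)$-close to the points $c(\theta_j)$. Its passage times satisfy $T_j=\tilde T_j+o(1)$ in the first case and $T_j=\tilde T_j+O(1)$ in the second.

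It remains to define $h$, which sends the marks to the crossing times. On a piece of the first kind, take $h$ affine. For the second kind, choose $R'\le R/4$ tending to infinity so slowly that the two curves remain $o(1)$-close for time $R'$ on either side of every mark. Give $h$ slope one on these end portions. On the middle portion take $h$ affine, with slope $1+O(1/R)$, or with slope one if it is unbounded. There both curves are $o(1)$-close to $\sigma$, by \eqref{middle}. Thus $c$ is $o(1)$-shadowed with slopes $1+o(1)$.
\end{proof}

The same model shows that analyticity cannot be dropped from Theorem \ref{A}.

\begin{example}
Take $n=4$, $\lambda=-1$ and $\mu=1$, so that the whole spectrum is real. Start with $P(x,b)=(b,x)$. The points $(0,b)$ form an arc of loops, and we mark the loop $(0)$. Suppose that finitely many loops are marked, each lying in a smooth arc of loops. Given marked loops $w,w'$, choose short disjoint arcs of loops $w(t),w'(t)$ close to them that contain no marked loop. Let $(a(t),0)$ be the image of the last point of $w(t)$, and let $(0,b(t))$ be the first point of $w'(t)$.

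Perturb $P$ near these last and first points. Send the last point of $w(t)$ to $(a(t),e^{ib(t)-T})$, and send $(e^{ia(t)-T},b(t))$ to the former image of $(0,b(t))$. The supports do not depend on $T$, so the perturbation is $C^\infty$-small for large $T$. It keeps short arcs about the marked loops. By \eqref{passage} it creates an arc of loops close to $ww'$, one of which we mark.

Iterating as in the irrational case gives a $C^\infty$ map $P$ with a family of loops closed under concatenation. The proof of Lemma \ref{realize} works for smooth germs, and Theorem \ref{E} gives a $C^\infty$ counterexample with real spectrum.
\end{example}

\section{Proof of Theorem \ref{D}}\label{secD}

By Theorem \ref{B}, (2) implies (1). For the converse, we show that the time a double loop spends near $\sigma$ is locked to both frequencies, with exponentially small error. Strong shadowing supplies too many such times for the ratio to be irrational.

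Assume (1). By Theorem \ref{A}, the eigenvalues are $\lambda=-\beta+i\omega$, $\mu=\alpha+i\nu$ and their conjugates, with $\alpha,\beta,\omega,\nu>0$. In Section \ref{secA} we may take $\kappa_s>\beta/2$ and $K=2$. The action of $X$ on the space $Q$ of Lemma \ref{normal} is triangular with respect to degree. Its eigenvalues, one for each monomial, are sums of unstable eigenvalues and at most one stable eigenvalue. So $\lambda$ and $\bar\lambda$ occur once each. We can therefore regard $\varphi$ and $\Phi$ as complex-valued, with $L$ equal to multiplication by $\lambda$. Take $U$ small enough that the same construction applies to $-X$.

By Lemma \ref{necessity}, the given set contains a loop $\Gamma$. Choose $q\in\Gamma\cap W$ and $p\in\Gamma\cap\{x=0\}$ in the interior of $U$, with analytic cross-sections through them. Consider the pseudo-orbits with traces
$$c_m(t)=\begin{cases}X_t(q),&t<2^{m-1},\\ X_{t-2^m}(p),&t\ge2^{m-1}.\end{cases}$$
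Their single jumps tend to zero. By strong shadowing and the proof of Lemma \ref{limit}, there are loops $\Gamma_m$ meeting the sections at points $q_m\to q$ and $p_m=X_{T_m}(q_m)\to p$, with all the properties in that lemma and with
$$T_m/2^m\to1.$$

Choose $\tau$ with $X_\tau(p)\in W$. Near $p$, the surface $X_{-\tau}(W)$ cuts the section in an analytic arc $\ell$, and $p_m\in\ell$ for large $m$. By Lemma \ref{memory},
\begin{equation}\label{phase}
e^{-\lambda T_m}\varphi(p_m)\to\Phi(q)\ne0.
\end{equation}
Thus $\varphi|_\ell$ vanishes at $p$, but not identically. In a real analytic parameter $v$ centered at $p$, it has the form $C_0v^k(1+O(v))$, with $C_0\in\C\setminus\{0\}$ and $k\ge1$. Let $c$ denote positive constants. Since $|\varphi(p_m)|=O(e^{-\beta T_m})$, we obtain
$$d(p_m,p)=O(e^{-cT_m}),\qquad \arg\varphi(p_m)\in\arg C_0+\pi\Z+O(e^{-cT_m}).$$
The same argument for $-X$ gives $d(q_m,q)=O(e^{-cT_m})$.

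It follows that the convergence in \eqref{phase} is exponentially fast. Indeed, compare \eqref{voc} with the definition of $\Phi$, splitting the integrals at $\eps T_m$. The initial parts differ by at most $Ce^{C\eps T_m}d(q_m,q)$, and the tails are $O(e^{-\gamma\eps T_m})$. Both are exponentially small for a small fixed $\eps>0$.

Taking arguments in \eqref{phase}, and doing the same for $-X$, we find constants $\theta,\theta'$ such that
$$\omega T_m\in\theta+\pi\Z+O(e^{-cT_m}),\qquad \nu T_m\in\theta'+\pi\Z+O(e^{-cT_m}).$$
Hence there are integers $k_m,l_m$, of the order of $2^m$, with
$$\omega(T_{m+1}-T_m)=\pi k_m+O(e^{-c2^m}),\qquad \nu(T_{m+1}-T_m)=\pi l_m+O(e^{-c2^m}).$$
The integer $k_ml_{m+1}-k_{m+1}l_m$ is $O(2^me^{-c2^m})$, so it vanishes for large $m$. The sequence $k_m/l_m$ is then eventually constant, and it converges to $\omega/\nu$. Thus $\omega/\nu$ is rational. \qed

\section{Further Discussion}

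Theorems \ref{A} and \ref{B} decide the conjecture of \cite{ALRS} for every hyperbolic linear part in the analytic category. The sets in Theorem \ref{B} are proper subsets of the manifold, as the conjecture allows. Our results do not decide whether shadowing can hold on the whole manifold when there is rotation on both sides.

\begin{question}
Can an analytic vector field with the shadowing property on $M$ have a loop of a hyperbolic singularity?
\end{question}

By Corollary \ref{Cor}, such a singularity needs non-real eigenvalues on both sides. In dimension four, strong shadowing would also force a rational frequency ratio.

The proof of Theorem \ref{D} uses that the invariant manifolds cut a cross-section in curves. In higher dimensions several frequencies can interact, and we do not know the exact condition.

\begin{question}
Suppose that a hyperbolic singularity of an analytic vector field is attached to a chain-recurrent set with the strong shadowing property. Must some non-zero integer combination of its stable frequencies equal an integer combination of its unstable frequencies?
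\end{question}

A positive answer would prove the strong shadowing version of the conjecture, among analytic flows, for almost every linear part in every dimension. Theorem \ref{D} gives this in dimension four.

\begin{thebibliography}{99}

\bibitem{ALRS} A. Arbieto, A. M. L\'opez, E. Rego and Y. S\'anchez, \emph{On the shadowableness of flows with hyperbolic singularities}, Math. Ann. 390 (2024), 417--437; arXiv:2303.06131.

\bibitem{De} R. L. Devaney, \emph{Homoclinic orbits in Hamiltonian systems}, J. Differential Equations 21 (1976), 431--438.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{Gl} P. Glendinning, \emph{Subsidiary bifurcations near bifocal homoclinic orbits}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 597--605.

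\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{JOR} S. Jain, P. Oprocha and E. Rego, \emph{Shadowing in the presence of singularities: oriented versus standard shadowing, entropy and the structure of recurrent sets}, arXiv:2608.12165.

\bibitem{KRS} T. Kaiser, J.-P. Rolin and P. Speissegger, \emph{Transition maps at non-resonant hyperbolic singularities are o-minimal}, J. Reine Angew. Math. 636 (2009), 1--45.

\bibitem{K1} M. Komuro, \emph{One-parameter flows with the pseudo orbit tracing property}, Monatsh. Math. 98 (1984), 219--253.

\bibitem{K2} M. Komuro, \emph{Lorenz attractors do not have the pseudo-orbit tracing property}, J. Math. Soc. Japan 37 (1985), 489--514.

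\bibitem{Mu} S. Murakami, \emph{A shadowable chain recurrent set with an attached hyperbolic singularity}, arXiv:2501.04294.

\bibitem{PT} S. Yu. Pilyugin and S. B. Tikhomirov, \emph{Vector fields with the oriented shadowing property}, J. Differential Equations 248 (2010), 1345--1375.

\bibitem{WW} X. Wen and L. Wen, \emph{No-shadowing for singular hyperbolic sets with a singularity}, Discrete Contin. Dyn. Syst. 40 (2020), 6043--6059.

\end{thebibliography}

\end{document}
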